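\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\title{Distributional Borel Summability of Homogeneous Anharmonic Oscillators in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We perturb a harmonic oscillator in any dimension by an arbitrary real homogeneous polynomial of degree at least three. Every Rayleigh--Schr\"odinger series, degenerate levels included, is shown to sum to a resonance by the distributional Borel method. Its Borel transform is holomorphic off two real half-lines determined by the least tunnelling action. For the ground state this action gives the exact radius of convergence.
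\end{abstract}

\section{Introduction and statement of the results}

The perturbation series of an unstable anharmonic oscillator are expected to determine its resonances, and to diverge at a rate set by the cheapest tunnelling path. We study both questions for the operators in $L^2(\R^d)$
\begin{equation}
H(\beta)=p^2+Q(x)+\beta W(x),\qquad p=-i\nabla,\quad Q(x)=\sum_{i=1}^d\omega_i^2x_i^2,\quad \omega_i>0,
\end{equation}
where $W\ne0$ is a real homogeneous polynomial of degree $m\ge3$. We put $q=(m-2)/2$. The odd anharmonic oscillators are the case $d=1$, $W=x^{2k+1}$. The closest earlier results are the following.
\begin{enumerate}
\item Ordinary Borel summability for non-real $\beta$ is due to Caliceti, Graffi and Maioli \cite{CGM} for the odd oscillators. See \cite{Na} for several dimensions and \cite{HP} for degenerate levels.
\item Distributional Borel summability was introduced in \cite{DBS}. Caliceti applied it at real $\beta$ to the odd oscillators \cite{Ca}, and then to the ground state of the H\'enon--Heiles model \cite{HH}. Degenerate levels are left open in \cite[Remark 1.3]{HH}. Neither paper locates the singularities of the Borel transform.
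\item For $d=1$, the large order behaviour was found by Bender and Wu \cite{BW}. See \cite{HaS} for a proof in the quartic case, \cite{DDP} for the exact WKB approach, and \cite{JSZ} for an instanton calculation in all degrees. For $W=x^3$, Grecchi and Martinez \cite{GM} proved Pad\'e summability in the whole cut $\beta^2$-plane and determined the growth rate.
\item For $d>1$, the link between large orders and tunnelling goes back to the formal analysis of \cite{BBW}. It has been made rigorous for $\phi^4$ interactions \cite{Sp,Br}. Sharp bounds on resonance widths are known for a well in a bounded island \cite{HS2,FLM,DM}.
\end{enumerate}
To our knowledge, neither summability at real $\beta$ nor the rate of divergence was known for general $W$. Such a $W$ has no symmetry, its Feynman graphs have both signs, and its island is in general unbounded. There is also a difficulty already for $d=1$: the proof in \cite{Ca} rests on stability of the eigenvalues in a Nevanlinna disk, which conflicts with the Bender--Wu width formula (Remark \ref{R.disk}). We therefore use no result of \cite{Ca,HH}, and we replace the disk by a logarithmic domain.

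Let $\beta$ vary in the Riemann surface sector
\begin{equation}\label{sector}
-q\pi/2<\arg\beta<\pi+q\pi/2 ,
\end{equation}
where negative numbers have argument $\pi$. By the eigenvalues of $H(\beta)$ we mean those of the dilated operator (\ref{dil}) below. They are the $L^2$ eigenvalues if $0<\arg\beta<\pi$, and by definition the resonances if $\beta$ is real. Let $q\,\epsilon(\beta)$ be the distance of $\arg\beta$ from the ends of the interval (\ref{sector}), and set
\[
\Omega_C=\big\{\beta:\ \epsilon(\beta)\,|\beta|^{-1/q}>C\log(2+|\beta|^{-1/q})\big\}.
\]
This set is connected, and it contains all small $\beta$ in any closed subsector of (\ref{sector}).

Fix an eigenvalue $E_*$ of $H(0)$, of multiplicity $n$, and a small circle $\cC$ around it. Formal degenerate perturbation theory gives $n$ real series $\hat E_j=\sum_sa_{j,s}\beta^s$ with $a_{j,0}=E_*$. The coefficients of the corresponding formal eigenvectors are finite sums of Hermite functions, and their leading terms form a basis of $\ker(H(0)-E_*)$. The Borel--Leroy transforms are
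\[
B_j(t)=\sum_{s=0}^\infty\frac{a_{j,s}}{\Gamma(qs+1)}\,t^s .
\]
Finally, the least tunnelling action is
\begin{equation}
A=2\min\{S(W),S(-W)\}\in(0,\infty),\qquad S(W)=\inf\int\sqrt{(Q+W)_+}\;|dy| ,
\end{equation}
where the infimum is over paths from $0$ to $\{y\neq0:Q(y)+W(y)\le0\}$, and $\inf\emptyset=\infty$.

\begin{theorem}\label{main}
For some $C>0$, the eigenvalues of $H(\beta)$ inside $\cC$, repeated according to algebraic multiplicity, are $n$ bounded holomorphic functions $E_1,\dots,E_n$ on $\Omega_C$. With a suitable numbering:
\begin{itemize}
\item[(i)] $B_j$ converges for $|t|<A^q$ and extends holomorphically to
\[
\C\setminus\big((-\infty,-A^q]\cup[A^q,\infty)\big).
\]
The series $\hat E_j$ is Borel--Leroy summable of order $q$ to $E_j$ in every direction $0<\arg\beta<\pi$.
\item[(ii)] The boundary values $B_j(\pm\xi^q+i0)$ are distributions in $\xi>0$, of order at most $C(1+X)$ on $(0,X)$. For all small $h>0$,
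\begin{equation}\label{sum}
E_j(\pm h^q)=\frac1h\int_0^\infty B_j(\pm\xi^q+i0)\,e^{-\xi/h}\,d\xi ,
\end{equation}
where the Laplace integral of such a distribution $T$ is defined by
\begin{equation}\label{euler}
\int_0^\infty T(\xi)e^{-\xi/h}d\xi=\lim_{N\to\infty}\Big\langle T,\Big(1-\frac{\xi}{Nh}\Big)_+^N\Big\rangle .
\end{equation}
\item[(iii)] If $E_*$ is the lowest eigenvalue of $H(0)$, the radius of convergence is exactly $A^q$:
\[
\limsup_{s\to\infty}\Big(\frac{|a_{1,s}|}{\Gamma(qs+1)}\Big)^{1/s}=A^{-q}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The real part of (\ref{sum}) represents $\re E_j$ by the principal part $\frac12(B_j(t+i0)+\overline{B_j(t+i0)})$. With $t=\xi^q$ this is formula (1.3) of \cite{Ca}. The imaginary part gives the width. If $m$ is odd and $n=1$, parity gives $a_{1,2l+1}=0$, and hence $E_1(-h^q)=\overline{E_1(h^q)}$.
\item A definition such as (\ref{euler}) is needed because the bound on the order grows with $\xi$. The existence of the pairings and of the limit is part of (ii). When $Te^{-\xi/h}\in L^1$, the limit is the usual integral.
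\item If $Q=|x|^2$ and $M=\max_{|x|=1}|W|$, a ray is an optimal path and $A=2M^{-1/q}\int_0^1r\sqrt{1-r^{m-2}}\,dr$. This gives $A=8/15$ for $W=x^3$, in agreement with \cite{GM}, and $A=24/5$ for the H\'enon--Heiles potential $x_1^2x_2-x_2^3/3$.
\end{enumerate}
\end{remark}

In Section 2 we continue the group of eigenvalues to $\Omega_C$, and in Section 3 we bound its imaginary part at real $\beta$. Parts (i) and (ii) follow in Section 4. Part (iii) is proved in Section 5, by subharmonicity in the coupling constant. The letters $c,C$ denote positive constants which may change from line to line.

\section{Continuation of the eigenvalues to a logarithmic domain}

The aim of this section is the following result.

\begin{theorem}\label{T.log}
There is $C>0$ such that, for $\beta\in\Omega_C$, $H(\beta)$ has no eigenvalue on $\cC$ and exactly $n$ inside. Let $\Pi(E,\beta)$ be the monic polynomial in $E$ with these roots. Its coefficients are bounded and holomorphic in $\Omega_C$, and on $\arg\beta=\pi/2$ they are asymptotic to those of $\prod_j(E-\hat E_j)$.
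\end{theorem}

We begin with some standard operator theory. Let $\kappa\in\C$ and let $U$ be smooth. We call $K=\kappa p^2+U$, on its maximal domain, \emph{coercive} if
\[
\re(e^{i\gamma}\kappa)\ge c,\qquad \re(e^{i\gamma}U)\ge c|x|^2\qquad\text{for some }\gamma\in\R,\ c>0 .
\]

\begin{lemma}\label{L.op}
(a) A coercive $K$ has $C_0^\infty$ as a core and has a compact inverse. Its adjoint is its complex conjugate.

(b) If $K_l,K$ are coercive with the same $c$, $\kappa_l\to\kappa$, and $U_l\to U$ locally uniformly, then $\|K_l^{-1}-K^{-1}\|\to0$.

(c) If $\kappa,U$ depend holomorphically on parameters, with $\gamma,c$ fixed, then so does $K^{-1}$.
\end{lemma}

\begin{proof}
(a) On $C_0^\infty$ we have $\re\langle e^{i\gamma}Ku,u\rangle\ge c(\|\nabla u\|^2+\|xu\|^2)$. Let $\chi_l=\chi(x/l)$, where $0\le\chi\le1$ is a cutoff equal to $1$ near $0$. If $v\in L^2$ and $Kv=0$, testing with $\chi_l^2v$ gives $\|x\chi_lv\|\le C\|v\nabla\chi_l\|\to0$, so $v=0$. The same holds for the conjugate operator. Thus the minimal operator is onto and the maximal one is injective, and they coincide. The first inequality gives compactness.

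(b) For $u\in C_0^\infty$, $(K_l^{-1}-K^{-1})Ku=K_l^{-1}(K-K_l)u\to0$. So $D_l=K_l^{-1}-K^{-1}\to0$ strongly, and likewise $D_l^*\to0$ strongly. Hence $\|PD_l\|\to0$ for each finite rank projection $P$. All $D_l$ map the unit ball into one compact set, so $\|(1-P)D_l\|$ can be made uniformly small.

(c) Replace $U$ by $\chi_lU+(1-\chi_l)ce^{-i\gamma}|x|^2$. This gives, up to the factor $e^{i\gamma}$, holomorphic families of type (B) \cite{Ka}. Apply (b) and Vitali's theorem.
\end{proof}

The dilated operator
\begin{equation}\label{dil}
H(\beta,\theta)=e^{-2i\theta}p^2+e^{2i\theta}Q+\beta e^{im\theta}W
\end{equation}
is coercive when $0<\arg\beta+(m\pm2)\re\theta<\pi$ for both signs. After division by $\beta e^{im\theta}$ one can take $\gamma=\pi/2$, so its inverse is holomorphic in $(\beta,\theta)$. For $\beta$ in (\ref{sector}) the admissible $\theta$ form a non-empty strip. A change of $\im\theta$ is a unitary dilation, so the eigenvalues and their multiplicities do not depend on $\theta$. Complex conjugation acts by
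\begin{equation}\label{sym}
(W,\ \beta,\ \theta,\ E)\mapsto(-W,\ e^{i\pi}\bar\beta,\ -\bar\theta,\ \bar E),
\end{equation}
and exchanges the two halves of (\ref{sector}).

The next lemma is the main step. It exploits the fact that each derivative of a transport equation at a repelling point gains a positive constant, as in the study of barrier top resonances (cf.\ \cite{BFRZ}).

\begin{lemma}\label{L.limit}
Let $\beta_l\in\Omega_{C_l}$ with $C_l\to\infty$. If eigenvalues of $H(\beta_l)$ converge to $E_\infty$, then $E_\infty$ is an eigenvalue of $H(0)$.
\end{lemma}

\begin{proof}
We drop the index $l$. By (\ref{sym}) we may assume $\arg\beta\le\pi/2$, so that $\arg\beta=q(\epsilon-\pi/2)$. Put
\[
h=|\beta|^{1/q},\quad \alpha=(1-2/m)\epsilon\in(0,\pi/2],\quad \sigma=h^{-1}\sin\alpha,\quad \kappa=-ihe^{i\alpha}.
\]
By hypothesis $\sigma/\log(2+1/h)\to\infty$. Hence $h\to0$ and $e^{-c\sigma}=O(h^\infty)$ for every $c>0$. With $\theta=\pi/4-\alpha/2$ and $y=h^{1/2}x$, the operator (\ref{dil}) becomes
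\[
H=-\kappa\Delta+ih^{-1}(e^{-i\alpha}Q+W),\qquad \re H=\sigma(-h^2\Delta+Q)\ge0 .
\]
Let $Hu=Eu$ and $\|u\|=1$.

\emph{Step 1: localization.} Choose $g=c\min(|y|^2,1)$ with $4|\nabla g|^2\le Q$, and put $v=e^{\sigma g}u$. Test the equation with $e^{2\sigma g}u$, using a cutoff as in Lemma \ref{L.op}. Since $\sigma h\le1$,
\begin{align*}
|E|\,\|v\|^2&\ge\sigma\Big(h^2\|\nabla v\|^2-2h\|\nabla v\|\,\|v\nabla g\|-\|v\nabla g\|^2+\int Q|v|^2\Big)\\
&\ge\frac\sigma2\int Q|v|^2 .
\end{align*}
So half of the mass of $v$ lies in $\{\sigma Q\le4|E|\}$, where $\sigma g$ is bounded. Therefore $\|v\|\le C$. Fix a small $r_0>0$ and $\chi\in C_0^\infty(|y|<r_0)$ equal to $1$ near $0$. Interior elliptic estimates lose only powers of $h$, so
\begin{equation}\label{loc}
\|\chi u\|\to1,\qquad (H-E)\chi u=O(h^\infty)\quad\text{in every Sobolev norm.}
\end{equation}

\emph{Step 2: conjugation.} Near $0$ there is a real analytic $\phi=\frac12\sum\omega_iy_i^2+O(|y|^3)$ with $(\nabla\phi)^2=Q+W$. It is the generating function of the unstable manifold of $\xi^2-Q-W$ at the origin \cite{HS1}. By homogeneity, $\Phi(y)=ih^{-1}e^{-i\epsilon}\phi(e^{i\epsilon/m}y)$ satisfies
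\[
\kappa(\nabla\Phi)^2=ih^{-1}(e^{-i\alpha}Q+W).
\]
Pass unitarily to the variable $Y=\sigma^{1/2}y$; from now on derivatives are taken in $Y$. On the ball $|Y|<r_0\sigma^{1/2}$,
\[
\cL:=e^{\Phi}He^{-\Phi}=-\sigma\kappa\Delta+2Z\cdot\nabla+\operatorname{div}Z,\qquad Z(Y)=\eta^{-1}(\nabla\phi)(\eta Y),
\]
where $\eta=\sigma^{-1/2}e^{i\epsilon/m}$ and $|\sigma\kappa|\le1$. The Jacobian of $Z$ is $\operatorname{diag}(\omega_i)+O(r_0)$, and its higher derivatives are $O(\sigma^{-1/2})$.

The Hessian of $\Phi$ is $(1+i\cot\alpha)\phi''(\eta Y)$. Since $\phi$ is real, $\im\phi''(\eta Y)=O(\epsilon r_0)$. As $\epsilon\cot\alpha$ is bounded, $G=\re\Phi$ also has Hessian $\operatorname{diag}(\omega_i)+O(r_0)$. For small $r_0$, both $G$ and $Y\cdot\nabla G$ are thus uniformly comparable to $|Y|^2$.

Write $\|f\|_G=\|e^{-G}f\|$ for $f$ smooth and compactly supported in the ball. For this norm $\cL$ is accretive, because $H$ is. The identity $\int\operatorname{div}(Y|f|^2e^{-2G})=0$ gives $\|Yf\|_G\le C(\|\nabla f\|_G+\|f\|_G)$. Hence, for a large fixed ball $D$,
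\[
\|f\|_G\le \|\nabla f\|_G+2\|f\|_{L^2(D)} .
\]
Iterating, and interpolating on $D$, we get
\begin{equation}\label{poinc}
\sum_{k<N}\|\nabla^kf\|_G\le C_N\big(\|\nabla^Nf\|_G+\|f\|_{L^2(D)}\big).
\end{equation}

\emph{Step 3: the limit is a polynomial.} Let $w=e^\Phi\chi u$. The derivatives of $\Phi$ are bounded by powers of $1/h$. So (\ref{loc}) gives $\|w\|_G\to1$ and $\|\nabla^k(\cL-E)w\|_G\to0$ for every $k$.

Differentiate $N$ times. The commutator $[\nabla^N,\cL]w$ consists of twice the Jacobian of $Z$, acting in turn on each of the $N$ indices of $\nabla^Nw$, plus terms $O(\sigma^{-1/2})|\nabla^kw|$ with $k<N$. Pairing with $\nabla^Nw$ and using accretivity gives
\[
(N\min\omega_i-|E|)\,\|\nabla^Nw\|_G\le o(1)\Big(1+\sum_{k<N}\|\nabla^kw\|_G\Big).
\]
Fix $N$ with $N\min\omega_i>|E_\infty|$. By (\ref{poinc}), $\|\nabla^Nw\|_G\to0$, and then $\|w\|_{L^2(D)}\ge c$. Along a subsequence, $\sigma\kappa\to\kappa_\infty$ and $w$ converges in $L^2_{loc}$ to a polynomial $w_\infty\ne0$ with
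\[
\Big(-\kappa_\infty\Delta+\sum_i\omega_i(2Y_i\partial_i+1)\Big)w_\infty=E_\infty w_\infty .
\]
If $Y^\nu$ is a monomial of top degree in $w_\infty$, this forces $E_\infty=\sum\omega_i(2\nu_i+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.log}]
By Lemma \ref{L.limit}, for large $C$ no eigenvalue lies on $\cC$ when $\beta\in\Omega_C$. The Riesz projection $P$ of $H(\beta,\theta)$ for $\cC$ is then holomorphic and of constant rank. By Lemma \ref{L.op}(b) on the ray $\arg\beta=\pi/2$, $\theta=0$, the rank is $n$. The coefficients of $\Pi$ are therefore bounded and holomorphic.

On that ray, apply $P$ to the formal eigenvectors truncated at order $N$. We obtain a basis of the range of $P$ that converges to a basis of $\ker(H(0)-E_*)$. In it, the matrix of $H(\beta)$ is the diagonal matrix of the truncated $\hat E_j$, up to $O(\beta^N)$.
\end{proof}

\section{Exponential bounds for the widths}

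\begin{theorem}\label{T.width}
Let $F$ be a coefficient of $\Pi$ and let $0<b<S(\pm W)$. Then $\im F(\pm h^q)=O(e^{-2b/h})$ as $h\to0^+$.
\end{theorem}

By (\ref{sym}) it is enough to treat the upper sign. We follow the Agmon method of \cite{HS1,HS2}, but work at non-real coupling, where the problem is elliptic away from the origin. Put
\[
V=Q+W,\qquad S=S(W),\qquad \Sigma=\{y\ne0:V(y)\le0\}.
\]
Let $\varrho(y)$ and $\ell(y)$ be the distances of $y$ from $0$ and from $\Sigma$ for the length element $\sqrt{V_+}\,|dy|$. Euler's identity reads
\begin{equation}\label{hom}
y\cdot\nabla V=mV-(m-2)Q .
\end{equation}

\begin{lemma}\label{L.geo}
(a) For $b<S$ the set $\cK_b=\{\varrho\le b\}$ is compact and disjoint from $\Sigma$.

(b) If $S<\infty$, the closure of $\{\varrho<S\}$ contains a point $y_*\ne0$ with $V(y_*)=0$ and $\nabla V(y_*)\ne0$.
\end{lemma}

\begin{proof}
Suppose $|y|\ge1$ and $0<V(y)<Q(y)/6$. Along the outward ray $V/Q$ decreases, so by (\ref{hom}) the radial derivative of $V$ stays below $-c$. Hence $\ell(y)\le CV(y)^{3/2}$. It follows in all cases that
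\begin{equation}\label{ell}
\sqrt{V_+}\ge c\min(1,\ell)^{1/3}\qquad\text{for }|y|\ge1 .
\end{equation}

(a) On a path from $0$ of length $b'<S$ we have $\ell\ge S-b'$. So (\ref{ell}) bounds its Euclidean length outside the unit ball.

(b) Take a path from $0$ to $\Sigma$ of length at most $S+\delta$. Stop it at the first point $y_\delta$ where the remaining length $s$ equals $2\delta$. Up to that point $\ell\ge s-\delta\ge s/2$. By (\ref{ell}),
\[
|y_\delta|\le1+C\int_0^{S+1}\min(1,s/2)^{-1/3}ds\le C .
\]
Also $\varrho(y_\delta)<S$ and $\ell(y_\delta)\le2\delta$. A limit point $y_*$ as $\delta\to0$ lies in $\partial\Sigma$, and (\ref{hom}) gives $\nabla V(y_*)\neq0$.
\end{proof}

For a complex potential $U$, let $\varrho_U$ be the distance from $0$ for the length element $\re\sqrt U\,|dy|$, with the principal square root.

\begin{lemma}\label{L.agmon}
Let $U$ be smooth, with $\re(e^{i\gamma}U)\ge c|y|^2$ for some $|\gamma|<\pi/2$, and let $b>0$. Suppose $\|u_h\|+|E_h|\le C$ and
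\[
(-h\Delta+h^{-1}U-E_h)u_h=O(e^{-b/h})\quad\text{in }L^2(|y|>r),\ \text{for every }r>0 .
\]
Then for every compact $O\not\ni0$,
\[
\limsup_{h\to0}h\log\|u_h\|_{H^1(O)}\le-\min\big(b,\ \min_O\varrho_U\big).
\]
\end{lemma}

\begin{proof}
We have $\re\sqrt U\ge c|y|$, so $\varrho_U\to\infty$ at infinity. Let $0<b'<\min(b,\min_O\varrho_U)$. Mollify $(1-\delta)\min(\varrho_U-\delta,\,b,\,\delta^{-1}-\varrho_U)_+$, with $\delta$ small. This gives $g\in C_0^\infty(\R^d\setminus0)$ with $0\le g\le b$, $g\ge b'$ on $O$, and $|\nabla g|<\re\sqrt U$ for $y\neq0$.

If $(\xi+i\zeta)^2+U=0$ with $\xi,\zeta\in\R^d$, then $2(\re\sqrt U)^2=|U|+\re U\le2|\zeta|^2$. Thus $e^{g/h}(-h^2\Delta+U-hE_h)e^{-g/h}$ is semiclassically elliptic on $\R^d\setminus0$. Take $\chi\in C_0^\infty(\R^d\setminus0)$ equal to $1$ near $\supp g$. The commutator with $\chi$ is supported where $g=0$. The elliptic estimate therefore bounds $e^{g/h}\chi u_h$ and $h\nabla(e^{g/h}\chi u_h)$ in $L^2$, uniformly in $h$.
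\end{proof}

In the variable $y=h^{1/2}x$, the operator $H(h^q\lambda)$ becomes
\[
T_\lambda=-h\Delta+h^{-1}U_\lambda,\qquad U_\lambda=Q+\lambda W .
\]
Lemma \ref{L.agmon} applies to $U_\lambda$ whenever $\lambda\notin\R$.

\begin{definition}\label{D.model}
Given $0<b_1<b_2<S$, choose $\chi_1,\chi_2\in C_0^\infty(\R^d\setminus\Sigma;[0,1])$ with $\chi_1=1$ near $\cK_{b_2}$ and $\chi_2=1$ near $\supp\chi_1$. The comparison operator is
\[
\tilde T_\lambda=-h\Delta+h^{-1}\tilde U_\lambda,\qquad\tilde U_\lambda=Q+\lambda\chi_2W .
\]
\end{definition}

On $\supp\chi_2$ we have $V\ge cQ$ and $|W|\le CV$. Hence, for a small $r$ and $|\lambda-1|\le r$,
\begin{equation}\label{dist}
\re\tilde U_\lambda\ge c|y|^2\ \text{ on }\R^d,\qquad \varrho_{U_\lambda},\ \varrho_{\tilde U_\lambda}>b_1\ \text{ outside }\cK_{b_2}.
\end{equation}
By Lemma \ref{L.op}(b), in the variable $x$, $\tilde T_\lambda\to H(0)$ in the norm resolvent sense, uniformly in $\lambda$. The same holds for $T_\lambda$ at each fixed non-real $\lambda$.

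\begin{proof}[Proof of Theorem \ref{T.width}]
Take $b_1>b$. Let $\tilde F(h,\lambda)$ be the analogue of $F$ for $\tilde T_\lambda$. It is real at $\lambda=1$. For small $h$, the functions $g_h(\lambda)=F(h^q\lambda)-\tilde F(h,\lambda)$ are holomorphic and uniformly bounded in $|\lambda-1|<r$.

Fix $\lambda$ in this disk with $\im\lambda>0$, and write $(f,g)=\int fg$. Choose $e_1,\dots,e_n\in C_0^\infty$, fixed in the variable $x$, close to a real orthonormal basis of $\ker(H(0)-E_*)$. Let $R,\tilde R$ be the resolvents of $T_\lambda,\tilde T_\lambda$ at $E\in\cC$. For small $h$ we have $(\tilde T_\lambda-E)\chi_1Re_i=e_i+[T_\lambda,\chi_1]Re_i$, so
\[
(Re_i,e_j)-(\tilde Re_i,e_j)=([T_\lambda,\chi_1]Re_i,\tilde Re_j).
\]
By Lemma \ref{L.agmon} and (\ref{dist}), applied to both factors, this is $O(e^{-2b_1/h})$ uniformly on $\cC$.

Integrating over $\cC$, we see that the matrices $M=((Pe_i,e_j))$ and $M'=((T_\lambda Pe_i,e_j))$ differ from their analogues for $\tilde T_\lambda$ by $O(e^{-2b_1/h})$. Now $M$ has an invertible limit and $\Pi=\det(E-M'M^{-1})$. Hence $\limsup h\log|g_h(\lambda)|\le-2b_1$.

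To reach $\lambda=1$, apply Poisson's inequality to $h\log|g_h|$ in the disk $|\lambda-1+ir/3|<r/3+\delta$. Let $\omega_\delta$ be the harmonic measure, seen from $1$, of the boundary arc in $\im\lambda>0$. Fatou's lemma gives $\limsup h\log|g_h(1)|\le-2b_1\omega_\delta$. The midpoint of the arc is at distance $\delta$ from $1$ and its length is of order $\sqrt\delta$, so $\omega_\delta\to1$ as $\delta\to0$. Finally, $\im F(h^q)=\im g_h(1)$.
\end{proof}

\section{Distributional Borel summability}

Let $\cA$ be the real algebra of functions $F$ that are bounded and holomorphic on some $\Omega_C$ and satisfy $\im F(\pm h^q)=O(e^{-2b/h})$ for all $b<A/2$. By Theorems \ref{T.log} and \ref{T.width}, it contains the coefficients of $\Pi$.

\begin{theorem}\label{T.borel}
Each $F\in\cA$ has a real asymptotic series $\sum a_s\beta^s$. Statements (i) and (ii) of Theorem \ref{main} hold for $F$ and the Borel--Leroy transform $B$ of this series; in particular the series determines $F$. Moreover, for each $N$ there is $C_N$ such that
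\begin{equation}\label{unif}
R_N(\beta):=F(\beta)-\sum_{s<N}a_s\beta^s=O(|\beta|^N)\quad\text{uniformly in }\Omega_{C_N}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the coefficients.} We use a local form of the dispersion relation of \cite{BW}. Let $F^\sharp(x)$ be $F(x)$ for $\im x>0$ and $\overline{F(\bar x)}$ for $\im x<0$. Cauchy's formula on two half-disks of small radius $r$ gives
\[
F(\beta)=\frac1{2\pi i}\oint_{|x|=r}\frac{F^\sharp(x)}{x-\beta}\,dx+\frac1\pi\int_{-r}^r\frac{\im F(x)}{x-\beta}\,dx\qquad(0<\arg\beta<\pi,\ |\beta|<r).
\]
Expand the kernel in powers of $\beta$, and use $\int_0^\infty e^{-2bx^{-1/q}}x^{-s-1}dx=q\Gamma(qs)(2b)^{-qs}$ for $s\geq1$. We obtain real coefficients with $|a_s|\le C_b\Gamma(qs+1)(2b)^{-qs}$ for all $b<A/2$. So $B$ converges for $|t|<A^q$. For imaginary $\beta$ and real $x$ we have $|x-\beta|\ge|x|$, and we obtain also
\begin{equation}\label{gev}
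|R_N(\beta)|\le M(KN^q|\beta|)^N,\qquad N\ge1,
\end{equation}
for small $\beta$ on the ray $\arg\beta=\pi/2$.

\emph{Step 2: (\ref{gev}) holds in every closed subsector of (\ref{sector}).} This is an instance of a result of \cite{FZ}; we include the argument. Fix $\Theta<(1+q)\pi/2$, enlarge $K$, and put $r_N=(2KN^q)^{-1}$. For $s\le N$,
\begin{equation}\label{term}
|a_s\beta^s|\le M2^{-s}(|\beta|/r_N)^s .
\end{equation}
So $|R_N|\le M'$ for $|\beta|\le r_N$, $|\arg\beta-\pi/2|\le\Theta$, with $M'\geq M$ independent of $N$. The Phragm\'en--Lindel\"of principle, in the two half-strips described by $\log\beta$, gives
\[
\log|R_N/M'|\le N\Big(1-\frac{|\arg\beta-\pi/2|}{\Theta}\Big)\log\frac{|\beta|}{r_N},
\]
since the right side is harmonic in each. In a smaller sector the bracket is at least $1/l$, for an integer $l$. Using this bound for $R_{lN}$, and (\ref{term}), we get $|R_N|\le M''(|\beta|/r_{lN})^N$ for $|\beta|\le r_{lN}$. For larger $|\beta|$ the same bound follows from (\ref{term}) and the boundedness of $F$.

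Watson's theorem \cite{Ba} states that (\ref{gev}), in a sector of opening greater than $q\pi$, implies Borel--Leroy summability of order $q$ to $F$ in the bisecting direction, with $B$ given by the inverse Laplace integral. Thus $B$ extends to $\im t>0$, and by reflection to $\im t<0$. This proves (i).

\emph{Step 3: the real axis.} Replacing $F(\beta)$ by $\overline{F(e^{i\pi}\bar\beta)}$ exchanges the two signs in (ii), so we treat the upper one. Put $f(w)=F(w^{-q})$, $\cB(\zeta)=B(\zeta^q)$ and
\[
s(\tau)=1+\tfrac14\log(1+\tau^2)+i\tau .
\]
The domain of $f$ contains $\Lambda_C=\{\re w>C\log(2+|w|)\}$. For real $z\ge z_0$, with $z_0$ large, $\Lambda_C$ contains the curve $zs(\R)$.

Fix a small $\delta>0$. Let $\gamma_z$ come from infinity along $\arg w=-\pi/2-\delta$, follow $|w|=z$ to the point $z$, and leave along $zs(\tau)$, $\tau\ge0$. For $0<\arg\zeta<\delta$, the inverse Laplace integral can be deformed to $\cB(\zeta)=\frac1{2\pi i}\int_{\gamma_z}e^{w\zeta}f(w)w^{-1}dw$. Integrating $N+1$ times from $0$,
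\begin{equation}\label{prim}
\cB_N(\zeta):=\frac1{N!}\int_0^\zeta\cB(\xi)(\zeta-\xi)^Nd\xi=\frac1{2\pi i}\int_{\gamma_z}e^{w\zeta}f(w)\,w^{-N-2}dw .
\end{equation}
On the last part of $\gamma_z$ we have $|e^{w\zeta}|\le C|w|^{z\re\zeta/2}$ for bounded $\zeta$ with $0\le\arg\zeta<\delta$. So $\cB_N$ is continuous up to the real interval $0<\zeta<2(N+1)/z_0$. On that interval $\cB(\xi+i0)=\cB_N^{(N+1)}$ is a distribution of order at most $N+1$. Near $0$ it is a continuous function.

Let $z=1/h\ge z_0$ and $X=Nh$. Near $[0,X]$ the order is at most $N/2+1$, while $(X-\xi)_+^N\in C^{N-1}$. For $N\ge4$ the pairing in (\ref{euler}) is therefore defined, and integration by parts shows that it equals $N!X^{-N}\cB_N(X)$. In (\ref{prim}) at $\zeta=X$ we may move the whole contour onto $zs(\R)$, because $|e^{wX}|\le C|w|^{N/2}$ in between. Thus
\[
\frac1h\Big\langle\cB(\cdot+i0),\Big(1-\frac\xi{Nh}\Big)_+^N\Big\rangle=\frac{N!}{2\pi iN^N}\int_{s(\R)}e^{Ns}s^{-N-2}f(zs)\,ds .
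\]
Since $|e^{s-1}/s|\le(1+\tau^2)^{-1/4}$, the kernel is $O(\sqrt N(1+\tau^2)^{-N/4})$. Its integral is $N/(N+1)$, by residues. It is thus an approximate identity at $s=1$, and the limit is $f(z)=F(h^q)$. This proves (ii).

\emph{Step 4: proof of (\ref{unif}).} By Step 2 and symmetry, it suffices to prove it for $w=\beta^{-1/q}\in\Lambda_{C'}$ with $C'$ large. Let $f_1(w)=w\int_0^{A/2}\cB(\xi)e^{-w\xi}d\xi$. Replace the path by the segment from $0$ to $\frac A2e^{-i\arg w}$, followed by a circular arc. This gives, uniformly for large $w$ with $\re w>0$,
\[
f_1(w)=\sum_{s<N}a_sw^{-qs}+O(|w|^{-qN})+O(|w|e^{-A\re w/2}).
\]
On the positive axis $f$ and $f_1$ both satisfy (\ref{gev}), so there $f-f_1=O(e^{-cw})$ for some $c>0$. On $\overline{\Lambda_{2C}}$ we have $f-f_1=O(|w|)$. Hence $(f-f_1)e^{cw}w^{-1-2Cc}$ is of exponential type, and is bounded on $\partial\Lambda_{2C}$ and on the real axis. Each half of $\Lambda_{2C}$ lies in a quadrant, so this function is bounded, by Phragm\'en--Lindel\"of. For large $C'$, all the errors are now $O(|w|^{-qN})$ in $\Lambda_{C'}$.
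\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except (iii)]
We must show that the roots of $\Pi$ belong to $\cA$. Choose $k$ so that any two distinct series among the $\hat E_j$ differ at some order $\le k$. Let $\hat E$ occur $\mu$ times among them, and let $E^{[k]}$ be its partial sum of degree $k$. Consider the circle
\[
|E-E^{[k]}(\beta)|=|\beta|^{k+1/2}.
\]
Take $N>n(k+1)$. On this circle $|\prod_j(E-E_j^{[N]}(\beta))|\ge2|\beta|^{n(k+1)}$ for small $\beta$. By (\ref{unif}), this product differs from $\Pi$ by $O(|\beta|^N)$ on $\Omega_{C'}$, for large $C'$. So $|\Pi|\ge|\beta|^{n(k+1)}$ on the circle, and by Rouch\'e's theorem it encloses exactly $\mu$ roots. Their power sums
\[
p_l(\beta)=\frac1{2\pi i}\oint E^l\,\frac{\partial_E\Pi}{\Pi}\,dE
\]
are bounded and holomorphic on $\Omega_{C'}$.

For real $\beta$ the circle is symmetric about $\R$, so $\overline{p_l}$ is the same integral with the coefficients of $\Pi$ conjugated. By Theorem \ref{T.width}, $\im p_l(\pm h^q)=O(h^{-C}e^{-2b/h})$ for all $b<A/2$. Hence $p_l\in\cA$.

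The same argument with larger $k$ shows that each enclosed root is asymptotic to $\hat E$ on $\arg\beta=\pi/2$. So $p_l-\mu(p_1/\mu)^l\in\cA$ has zero series, and it vanishes by Theorem \ref{T.borel}. As this holds for every $l$, all $\mu$ roots equal $p_1/\mu\in\cA$. Theorem \ref{T.borel} now gives (i) and (ii).
\end{proof}

\begin{remark}\label{R.disk}
The logarithm in $\Omega_C$ cannot be removed in general. Suppose $E_j(w^{-q})$ is bounded and holomorphic for $\re w\ge c\log(2+|w|)+R$, where $c\ge0$. The case $c=0$ is a Nevanlinna disk. Let $D(w)=E_j(w^{-q})-\overline{E_j(\bar w^{-q})}$. For $2b<A$, the function $De^{2bw}w^{-2bc}$ is bounded, as in Step 4. It is then bounded by its boundary values, hence uniformly in $b$. Therefore
\[
\im E_j(h^q)=O(h^{-Ac}e^{-A/h}).
\]
For $d=1$, the Bender--Wu formula says that the width of the level with quantum number $\nu$ is asymptotic to a non-zero multiple of $h^{-\nu-1/2}e^{-A/h}$. This forces $Ac\ge\nu+1/2$. The formula is a theorem for $W=-x^4$ \cite{HaS}.

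For odd powers the formula is derived in \cite{JSZ}, and we do not reprove it. Granting it, the stability in a disk asserted in the proof of \cite[Theorem 3.1]{Ca} cannot hold. We note that the proof of \cite[Lemma 3.6]{Ca} does not estimate the kinetic term on the interval where the complex distortion is switched off. None of our proofs depends on this remark.
\end{remark}

\section{The radius of convergence for the ground state}

It remains to prove Theorem \ref{main}(iii). Changing $W$ to $-W$ if necessary, we may assume $A=2S$ with $S=S(W)$. We keep the notation of Section 3, write $a_s=a_{1,s}$, and suppose for a contradiction that
\begin{equation}\label{absurd}
|a_s|\le C\,\Gamma(qs+1)(2S')^{-qs}\qquad\text{for some }S'>S .
\end{equation}
From this we construct a very accurate quasimode. We then bound it from below and from above near the point $y_*$ of Lemma \ref{L.geo}, and the two bounds will be incompatible.

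\begin{lemma}\label{L.quasi}
Assume (\ref{absurd}) and let $S<b<S'$. There are $r_1>0$, and functions $u_\lambda$ and numbers $E_\lambda$ depending on $h$ and polynomial in $\lambda$, such that as $h\to0$
\[
\|u_\lambda\|\to1,\qquad E_\lambda\to E_*,\qquad\|(T_\lambda-E_\lambda)u_\lambda\|=O(e^{-b/h}),
\]
uniformly for $|\lambda|\le1+r_1$.
\end{lemma}

\begin{proof}
Let $\psi(\beta)=\sum\psi_s\beta^s$ be the real formal eigenvector, with $\|\psi_0\|=1$ and $\psi_s\perp\psi_0$ for $s\ge1$. Put $L=H(0)-E_*$ and $e(\beta)=\sum_{s\ge1}a_s\beta^s$. Eliminating $W$ between the eigenvalue equations at $\beta$ and $\beta'$ gives
\[
(\psi(\beta'),L\psi(\beta))=\frac{\beta'e(\beta)-\beta e(\beta')}{\beta'-\beta}\,(\psi(\beta'),\psi(\beta)).
\]
The coefficient of $(\beta\beta')^s$ is a form of Wigner's $2n+1$ rule:
\[
(\psi_s,L\psi_s)=-\sum_{i,j=1}^sa_{i+j}(\psi_{s-i},\psi_{s-j}).
\]
Let $M_s=\Gamma(qs+1)S'^{-qs}$. Log-convexity of $\Gamma$, the inequality $\Gamma(2x+1)\le4^x\Gamma(x+1)^2$ and (\ref{absurd}) give $|a_{i+j}|\le CM_iM_j$. Since $E_*$ is the lowest eigenvalue, $L\ge c$ on $\psi_0^\perp$. Hence
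\[
\|\psi_s\|\le C\sum_{i=1}^sM_i\|\psi_{s-i}\| .
\]
The ratios $M_iM_{s-i}/M_s$ decrease in $i\le s/2$ and are $O(s^{-qi})$ for fixed $i$. Their sum over $0<i<s$ therefore tends to $0$, and induction gives $\|\psi_s\|\le CM_s$.

Choose $b<S''<S'$, $1+r_1=(S'/S'')^q$ and $N=\lfloor S''/(qh)\rfloor$. Let $u_\lambda$ and $E_\lambda$ be the partial sums of degree $N$ of $\psi$ and $\hat E_1$ at $\beta=h^q\lambda$. Their terms of degree $s$ are $O(\tau_s)$, where $\tau_s=\Gamma(qs+1)(h/S'')^{qs}$. Stirling's formula and log-convexity give
\[
\tau_N\le C\sqrt Ne^{-qN},\qquad\tau_s\le\tau_N^{s/N}\quad(s\le N).
\]
By dominated convergence $\sum_{s=1}^N\tau_s\to0$, which gives the two limits. Finally,
\[
(H(\beta)-E_\lambda)u_\lambda=\beta^{N+1}W\psi_N-\sum_{i,j\le N<i+j}a_i\psi_j\beta^{i+j}.
\]
Here $\tau_i\tau_j\le\tau_N$. Also $\|W\psi_N\|\le CN^{m/2}\|\psi_N\|$, because $\psi_N$ involves only Hermite functions of degree $\le mN$. The error is thus $O(N^C\tau_N)=O(e^{-b/h})$.
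\end{proof}

Let $O\not\ni0$ be compact. The function $\lambda\mapsto h\log\|u_\lambda\|_{H^1(O)}$ is subharmonic, and it is uniformly bounded above by interior elliptic estimates. Lemma \ref{L.agmon} applies at each non-real $\lambda$. The mean value inequality and Fatou's lemma give, for $0<r\le r_1$,
\begin{equation}\label{mean}
\limsup_{h\to0}h\log\|u_1\|_{H^1(O)}\le-I(O,r),
\end{equation}
where
\[
I(O,r)=\frac1{2\pi}\int_{-\pi}^\pi\min\big(b,\ \min_O\varrho_{U_\lambda}\big)\,d\alpha,\qquad\lambda=1-re^{i\alpha}.
\]

\begin{lemma}\label{L.lower}
If $O$ is a closed ball in $\{0<\varrho<S\}$, then
\[
\liminf_{h\to0}h\log\|u_1\|_{L^2(O)}>-S .
\]
\end{lemma}

\begin{proof}
Use Definition \ref{D.model} with $\max_O\varrho<b_0<b_1<b_2<S$. By (\ref{dist}), and (\ref{mean}) for the set $\supp\nabla\chi_1$, we have $(\tilde T_1-E_\lambda)\chi_1u_1=O(e^{-b_0/h})$ at $\lambda=1$. The operator $\tilde T_1$ is self-adjoint. Its lowest eigenvalue tends to $E_*$ and is uniformly isolated. If $\tilde\psi>0$ is its normalized ground state, then
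\begin{equation}\label{close}
\chi_1u_1=c_h\tilde\psi+O(e^{-b_0/h}),\qquad|c_h|\to1 .
\end{equation}

We now use the well-known lower bound for ground states (cf.\ \cite{Si}), whose proof is short. Put $v=-h\log\tilde\psi$. Harnack's inequality and the gradient estimate on balls of radius $h$ bound $\nabla v$ locally uniformly. Since $\tilde\psi$ concentrates in $|y|\le Ch^{1/2}$, we have $v(0)\to0$. The equation gives $|\nabla v|^2-h\Delta v\le\tilde U_1$. Every locally uniform limit of $v$ therefore satisfies $|\nabla v|^2\le\tilde U_1$ almost everywhere, and so is at most $\varrho_{\tilde U_1}$. On $O$ we have $\varrho_{\tilde U_1}=\varrho$. Thus $\tilde\psi\ge e^{-(\varrho+o(1))/h}$ on $O$, and this dominates the error in (\ref{close}).
\end{proof}

By Lemma \ref{L.geo}(b), for each small $r$ there is a closed ball $O_r\subset\{0<\varrho<S\}$ all of whose points are within distance $r^2$ of $y_*$.

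\begin{lemma}\label{L.gain}
$I(O_r,r)>S$ for all small $r$.
\end{lemma}

\begin{proof}
Put $w=Q(y_*)=-W(y_*)>0$, $\nu=|\nabla V(y_*)|$ and $k=2w^{3/2}/(3\nu)$. Let $\lambda=1-re^{i\alpha}$ and $\mu=\re\lambda$. For bounded $Y$,
\begin{equation}\label{lin}
U_\lambda(y_*+rY)=r(v+we^{i\alpha})+O(r^2),\qquad v=\nabla V(y_*)\cdot Y .
\end{equation}
Write $\re\sqrt{U_\lambda}=\sqrt{(U_\mu)_+}+D$; then $D\ge0$ everywhere. We bound the integral of each term along an arbitrary path from $0$ to $O_r$.

By scaling, $S(\mu W)=\mu^{-1/q}S$. Prolong the path in the direction $-\nabla V(y_*)$ until $U_\mu\le0$, and compute the added length from (\ref{lin}). This gives, uniformly in $\alpha$,
\begin{equation}\label{first}
\int\sqrt{(U_\mu)_+}\,|dy|\ge\mu^{-1/q}S-kr^{3/2}(\cos\alpha)_+^{3/2}-O(r^{5/2}).
\end{equation}

Now fix $\alpha\ne0,\pm\pi$. By (\ref{lin}), $r^{-1/2}D(y_*+rY)$ converges locally uniformly to
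\[
D_0(v)=\re\sqrt{v+we^{i\alpha}}-\sqrt{(v+w\cos\alpha)_+}>0 .
\]
For each $L>0$ we have $D_0(v)\ge c_L(1+|v|)^{-1/2}$ on $v\le L$. Follow the path backwards from its endpoint, where $Y=O(r)$, until it first reaches $|Y|=K$. If $v$ attains the value $L$ on this piece, then
\[
r^{-3/2}\int D\,|dy|\ge\nu^{-1}\int_0^LD_0\,dv-o(1).
\]
Otherwise $r^{-3/2}\int D\,|dy|\ge c_L'K^{1/2}-o(1)$. Let $r\to0$, then $K\to\infty$, then $L\to\infty$. Uniformly over paths, the lower limit of $r^{-3/2}\int D\,|dy|$ is at least
\begin{equation}\label{second}
\nu^{-1}\int_0^\infty D_0\,dv=k\Big((\cos\alpha)_+^{3/2}-\cos\frac{3\alpha}2\Big).
\end{equation}

Consider the functions
\[
J_r(\alpha)=r^{-3/2}\Big(\min\big(b,\ \min_{O_r}\varrho_{U_\lambda}\big)-\mu^{-1/q}S\Big).
\]
Recall that $b>S$. By (\ref{first}) they are uniformly bounded below. By (\ref{first}) and (\ref{second}), $\liminf_{r\to0}J_r\ge-k\cos(3\alpha/2)$ almost everywhere. The mean of $\mu^{-1/q}$ over $\alpha$ is $1+O(r^2)$. Fatou's lemma now yields
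\[
\liminf_{r\to0}\frac{I(O_r,r)-S}{r^{3/2}}\ge-\frac k{2\pi}\int_{-\pi}^\pi\cos\frac{3\alpha}2\,d\alpha=\frac{2k}{3\pi}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Fix a small $r$. By (\ref{mean}) and Lemma \ref{L.gain},
\[
\limsup_{h\to0} h\log\|u_1\|_{L^2(O_r)}<-S,
\]
which contradicts Lemma \ref{L.lower}. So (\ref{absurd}) is false, and the radius of convergence is at most $A^q$. By (i) it equals $A^q$.
\end{proof}

\begin{remark}
The proof needs no assumption on the number or the non-degeneracy of the optimal paths. It uses the ground state twice, through $L\ge0$ and through $\tilde\psi>0$. For excited levels we have shown only that the radius is at least $A^q$.
\end{remark}

\end{document}
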